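\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\title[Modality and equivariant automorphisms]{Modality and equivariant
automorphisms\\ of affine embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ty}[1]{\mathbf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\md}{mod}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
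\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
Arzhantsev and Timashev proved that a connected group of equivariant
automorphisms of an affine embedding with a fixed point and finitely many
orbits is solvable. We extend this to a bound for the modality of an
arbitrary affine embedding, in any characteristic. If a connected group $K$
of equivariant automorphisms fixes a point, then the modality is at least
the sum, over the simple factors $S$ of $K/\Rad K$, of the largest dimension
of a quotient of $S$ by a maximal parabolic subgroup. The bound is attained
for every connected linear algebraic group~$K$. We also prove the converse of
the solvability theorem: every connected solvable group is the full group of
equivariant automorphisms of an affine embedding with a fixed point and
finitely many orbits.
\end{abstract}

\maketitle

\section{Introduction}

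We work over an algebraically closed field $\kk$ of arbitrary characteristic.
Algebraic groups are linear and reduced, and $G$ always denotes a connected
reductive group. An \emph{affine embedding} is an irreducible affine
$G$-variety $X$, not necessarily normal, with an open orbit isomorphic to a
homogeneous space $G/H$. The group $\Aut_G(X)$ of its equivariant
automorphisms is a closed subgroup of $N_G(H)/H$. The largest number of
parameters in a family of $G$-orbits in $X$ is the \emph{modality} $\md_GX$.
It vanishes exactly when there are finitely many orbits.

In characteristic zero, V.~L.~Popov's classification \cite{pop} shows that
every non-trivial normal affine embedding of $\SL(2)$ has finitely many
orbits and that its equivariant automorphisms form a Borel subgroup.
I.~V.~Arzhantsev and D.~A.~Timashev found a general result behind this: if
$X$ has a $G$-fixed point and $\md_GX=0$, then $\Aut_G(X)^0$ is solvable
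\cite[Thm.\,1]{at}. Thus a semisimple group of automorphisms forces
$\md_GX\ge1$, but the theorem says no more when this group is large. In
characteristic zero the modality has been computed for the canonical
embeddings of quotients by unipotent radicals of parabolic subgroups and for
some related embeddings \cite[\S3]{at}. Its maximum over all affine
embeddings of a given affine homogeneous space is also known \cite{ar}.
See \cite{survey} for a survey.

In this paper we find the least modality compatible with a given group of
automorphisms. For a simple group $S$, let $\mu(S)$ be the maximum of
$\dim S/P$ over the \emph{maximal} parabolic subgroups $P\subset S$. For a
connected group $K$, let $\mu(K)$ be the sum of these numbers over the simple
factors of $K/\Rad K$. We prove that
\[
\md_GX\ \ge\ \mu(K)\ \ge\ \tfrac14\dim K/\Rad K
\]
for every connected subgroup $K\subseteq\Aut_G(X)$ fixing a point of $X$
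(Theorem~\ref{bound}). If $X$ has a $G$-fixed point, this applies to
$K=\Aut_G(X)^0$, and the case $\md_GX=0$ is the theorem of Arzhantsev and
Timashev. The first inequality is optimal for every connected group $K$. For
reductive $K$, equality is attained on an embedding with a $G$-fixed point
(Theorem~\ref{sharp}).

We then show that the conclusion of the solvability theorem cannot be
strengthened by any further restriction on the group $\Aut_G(X)^0$. Every
semisimple group $G$ has a normal affine embedding with a fixed point and
finitely many orbits whose equivariant automorphisms form a Borel subgroup
of $G$ (Theorem~\ref{borel}). By modifying such embeddings at the fixed
point, we obtain every connected solvable group as $\Aut_G(X)$
(Theorem~\ref{solvable}).

The lower bound rests on Kempf's optimal parabolic subgroup \cite{ke}, which
we use to attach a Weyl-invariant polytope to the action of~$K$. The proof
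that this polytope is bounded adapts the averaging argument of
\cite[Lemma~1]{at}. Sets of one-parameter subgroups having a limit were also
used by D.~Murphy \cite{mur} to study affine embeddings of groups. The
examples attaining the bound come from the theory of reductive monoids of
M.~Putcha and L.~Renner \cite{pu}, \cite{pr}, \cite{re}. The constructions of
the last section have precedents for $G=\SL(2)$: see \cite{ga}, \cite{bh} for
descriptions of normal embeddings as quotients, and \cite{ba} for non-normal
embeddings.

\section{Automorphisms and modality}

By an \emph{equivariant action} of a group $K$ on a $G$-variety $X$ we mean
an algebraic action $(a,x)\mapsto a*x$ commuting with~$G$. An affine embedding
$X$ has a unique closed $G$-orbit $Y$, because $\kk[X]^G=\kk$. The set of
$K$-fixed points is closed and $G$-stable, so $K$ fixes a point of $X$ if and
only if it acts trivially on~$Y$. This holds automatically if $Y$ is a point.

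For an irreducible $G$-variety $Z$ put $d_G(Z)=\dim Z-\max_{z\in Z}\dim Gz$.
Then $\md_GX$ is the maximum of $d_G(Z)$ over the irreducible locally closed
$G$-stable subvarieties $Z\subseteq X$. Given an equivariant action of a
connected group $K$ and a point $y\in X$, put
\[
K[y]=\{a\in K\mid a*y\in Gy\}.
\]
The stabilizer of $y$ in $G\times K$ projects onto $K[y]$ with kernel $G_y$.
Hence $K[y]$ is a closed subgroup. All $G$-orbits in $(G\times K)y$ have the
same dimension, and therefore
\begin{equation}\label{d}
d_G\bigl((G\times K)y\bigr)=\dim K/K[y].
\end{equation}
If $G\times K$ has finitely many orbits, then $\md_GX$ is the largest of these
numbers.

For a one-parameter subgroup $\lambda$ of a connected group $J$, we denote by
$P_J(\lambda)$ the connected subgroup of those $g\in J$ for which
$\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$ exists. The map
$(t,g)\mapsto\lambda(t)g\lambda(t)^{-1}$ extends to a morphism
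$\Aff^1\times P_J(\lambda)\to J$. If $J$ is reductive, then $P_J(\lambda)$ is
parabolic.

\subsection{The bound}

\begin{definition}
Let $K$ be a connected group and $S_1,\dots,S_r$ the simple factors of
$K/\Rad K$. Put
\[
\mu(K)=\sum_{i=1}^r\max\{\dim S_i/P\mid
P\subset S_i\text{ a maximal parabolic subgroup}\}.
\]
\end{definition}

Thus $\mu(K)=0$ if and only if $K$ is solvable. The dimension of $S_i/P$ is the
number of reflections of the Weyl group lying outside the Weyl group of $P$,
so $\mu$ is invariant under isogenies. Its values for simple groups are:
\[
\begin{array}{c|c|c|c|c|c|c|c}
\ty A_l&\ty B_l,\ \ty C_l\ (l\ge2)&\ty D_l\ (l\ge4)&
\ty E_6&\ty E_7&\ty E_8&\ty F_4&\ty G_2\\ \hline
\rule{0pt}{3.2ex}\bigl[\frac{(l+1)^2}4\bigr]&
\bigl[\frac{l(2l+1)}3\bigr]&\bigl[\frac{l(2l-1)}3\bigr]&29&53&106&20&5
\end{array}
\]
For the classical groups these are the maxima over $j$ of the dimensions
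$j(l+1-j)$, $j(4l+1-3j)/2$, $j(4l-1-3j)/2$ of the ordinary and isotropic
Grassmannians. The table gives
\begin{equation}\label{four}
\dim K/\Rad K\le4\mu(K),
\end{equation}
with equality for $K=\SL(2m+1)$.

\begin{theorem}\label{bound}
Suppose that a connected group $K$ acts equivariantly and with finite kernel
on an affine embedding $X$, and that $K$ fixes a point of~$X$. Then
$\md_GX\ge\mu(K)$. In particular, if $X$ has a $G$-fixed point, then
$\md_GX\ge\mu\bigl(\Aut_G(X)^0\bigr)$.
\end{theorem}

We need two lemmas. The first one is a consequence of Kempf's theorem.

\begin{lemma}\label{kempf}
Let $X$ be an affine embedding with closed orbit $Y\ne X$, and let $x$ be a
point of the open orbit. There is a one-parameter subgroup $\lambda$ of $G$
such that $\lim_{t\to0}\lambda(t)x\in Y$, and such that $g\in P_G(\lambda)$
whenever $gx=\varphi(x)$ for an equivariant automorphism $\varphi$ of~$X$.
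\end{lemma}

\begin{proof}
Fix a conjugation-invariant length on one-parameter subgroups of $G$, as in
\cite{ke}. If $t\mapsto\lambda(t)x$ extends to $\Aff^1$, let $o_x(\lambda)$ be
the order of vanishing at $0$ of the pull-back of the ideal of~$Y$. By
\cite[Thm.\,3.4, Cor.\,3.5]{ke}, the function $o_x(\lambda)/\|\lambda\|$
attains a positive maximum, all $\lambda$ attaining it have the same parabolic
subgroup $P_x=P_G(\lambda)$, and $P_{gx}=gP_xg^{-1}$. Take such a $\lambda$.
Since $\varphi(Y)=Y$, we have $o_{\varphi(x)}=o_x$ and $P_{\varphi(x)}=P_x$.
So $gx=\varphi(x)$ implies that $g$ normalizes $P_x$, i.e., $g\in P_x$.
\end{proof}

For a convex polytope $Q$ and a point $\eta\in Q$, denote by
$Q_\eta=\RR_{+}(Q-\eta)$ the tangent cone of $Q$ at~$\eta$.

\begin{lemma}\label{convex}
Let $\af$ be the real span of the coroots of a root system with Weyl group
$W$. Choose a simple root $\alpha_i$ in each irreducible component,
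$i=1,\dots,r$. Let $Q\subset\af$ be a $W$-stable rational convex polytope
containing $0$ in its interior. Then there is a dominant rational point
$\eta\in Q$ such that none of the reflections $s_{\alpha_i}$
preserves~$Q_\eta$.
\end{lemma}

\begin{proof}
Let $C$ be the dominant chamber, and let $\eta$ maximize the product
$\prod_i\langle\alpha_i,\eta\rangle$ on $Q\cap C$. The maximum is positive, so
all factors are positive.

The cone $Q_\eta$ contains
$s_{\alpha_i}\eta-\eta=-\langle\alpha_i,\eta\rangle\check\alpha_i$. Suppose
that it is $s_{\alpha_i}$-stable. Then it contains $\check\alpha_i$. Being
convex and stable under the stabilizer $W_\eta$, it also contains the average
$\zeta$ of $\check\alpha_i$ over $W_\eta$. With respect to a $W$-invariant
inner product, $\zeta$ is the orthogonal projection of $\check\alpha_i$ to
$\af^{W_\eta}$. We have $(\zeta,\eta)=(\check\alpha_i,\eta)>0$, whence
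$\zeta\ne0$ and $(\zeta,\check\alpha_i)=(\zeta,\zeta)>0$. Thus
$\langle\alpha_i,\zeta\rangle>0$. For $j\ne i$ we have
$\langle\alpha_j,\zeta\rangle=0$, since $\zeta$ is a combination of coroots of
the $i$-th component. Every simple root vanishing at $\eta$ vanishes at
$\zeta$. Therefore $\eta+\varepsilon\zeta\in Q\cap C$ for small
$\varepsilon>0$, and the product is larger at this point, a contradiction.

Finally, replace $\eta$ by a rational point in the relative interior of the
same face of $Q\cap C$. This does not change $Q_\eta$.
\end{proof}

\begin{proof}[Proof of the theorem]
We may assume that $K$ is not solvable. Since $K$ acts trivially on the closed
orbit $Y$, we have $Y\ne X$. Choose $x$ and $\lambda$ as in Lemma~\ref{kempf}
and put $P=P_G(\lambda)$. The group $K$ preserves the open orbit $Gx$. The
stabilizer of $x$ in $K$ acts trivially on $X$ and hence is finite.

Let $\bar K$ be the quotient of $K$ by its unipotent radical. Fix a maximal
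torus $T\subseteq K$ and identify it with its image in $\bar K$. Let $W$ be
the Weyl group of $\bar K$ and $\af\subseteq\X_*(T)\otimes\RR$ the span of its
coroots. Fix a system of simple roots, and in each component choose a simple
root $\alpha_i$ whose maximal parabolic subgroup has the largest codimension.
We shall use two standard facts. First, if $J\supseteq T$ is a closed
connected subgroup of $K$ with image $\bar J\subseteq\bar K$, then $N_J(T)$
maps onto the Weyl group of $\bar J$ \cite[11.20]{bo}. Second, $P_K(\gamma)$
maps onto $P_{\bar K}(\gamma)$ for each $\gamma\in\X_*(T)$
\cite[Cor.\,2.1.9]{cgp}.

\emph{Step 1: a polytope.} Embed $X$ as a closed stable subvariety in a
$(G\times K)$-module $V$. Write
\[
x=\sum_{(n,\chi)\in\Sigma}x_{n,\chi},
\]
where $x_{n,\chi}\ne0$ has weight $n$ for $\lambda$ and weight $\chi$ for $T$.
Put
\[
Q=\{\eta\in\af\mid n+\langle\chi,\eta\rangle\ge0
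\text{ for all }(n,\chi)\in\Sigma\}.
\]
The limit of $\lambda(t)x$ exists and is $T$-fixed. Hence $n\ge0$ on $\Sigma$,
and $n=0$ implies $\chi=0$. So $0$ is an interior point of $Q$. A rational
point $\eta=\gamma/m\in\af$, with $\gamma\in\X_*(T)$ and $m$ a positive
integer, belongs to $Q$ if and only if the curve
\begin{equation}\label{curve}
z(t)=\gamma(t)*\lambda(t)^mx
\end{equation}
has a limit as $t\to0$.

Let $a\in N_K(T)$. We have $a^{-1}*x=gx$ for some $g\in G$, and $g\in P$ by
Lemma~\ref{kempf}. Therefore
\[
\bigl(a\gamma(t)a^{-1}\bigr)*\lambda(t)^mx=
a*\bigl(\lambda(t)^mg\lambda(t)^{-m}\bigr)z(t)
\]
has a limit whenever $z(t)$ has one. As rational points are dense in $Q$, it
follows that $Q$ is $W$-stable.

For $\eta\in Q$ and $(n,\chi)\in\Sigma$, the equality $\sum_{w\in W}w\eta=0$
now gives
\[
-n\le\langle\chi,\eta\rangle=-\sum_{w\ne1}\langle\chi,w\eta\rangle\le(|W|-1)n.
\]
The characters $\chi$ occurring in $\Sigma$ span $\X(T)\otimes\RR$, because the
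stabilizer of $x$ in $T$ is finite. Thus $Q$ is bounded.

Choose $\eta=\gamma/m$ by Lemma~\ref{convex}, and let $y=z(0)\in X$ be the limit
of the curve~\eqref{curve}. We shall estimate $\dim K/K[y]$.

\emph{Step 2: $K[y]$ contains $P_K(-\gamma)$.} Let $a\in P_K(-\gamma)$. Then
$a(t)=\gamma(t)^{-1}a\gamma(t)$ extends to a morphism $\Aff^1\to K$. Consider
\[
\Gamma=\{(t,g)\in\Aff^1\times G\mid gx=a(t)*x\}.
\]
The projection $\Gamma\to\Aff^1$ is a base change of the faithfully flat orbit
map $G\to Gx$, so it is open and surjective. In particular, the points with
$t\ne0$ are dense in $\Gamma$. At these points
\[
a*z(t)=\gamma(t)*\lambda(t)^m\bigl(a(t)*x\bigr)=
\bigl(\lambda(t)^mg\lambda(t)^{-m}\bigr)z(t).
\]
By Lemma~\ref{kempf} we have $\Gamma\subseteq\Aff^1\times P$. Hence
$\lambda(t)^mg\lambda(t)^{-m}$ extends to a morphism $\Gamma\to G$, and the
first and last expressions agree on all of $\Gamma$. Evaluating them at a
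point with $t=0$, we get $a*y\in Gy$.

\emph{Step 3: $K[y]$ is small.} Put $J=K[y]^0$. By Step~2, $J$ contains $T$, and
its image $\bar J$ contains $P_{\bar K}(-\gamma)$. As $\gamma$ is dominant,
$\bar J$ is a parabolic subgroup containing the negative Borel subgroup.

The point $y$ is the sum of those $x_{n,\chi}$ for which
$n+\langle\chi,\eta\rangle=0$. Thus, if $\Xi$ is the set of $T$-weights
occurring in $y$, then
\[
Q_\eta=\{\zeta\in\af\mid\langle\chi,\zeta\rangle\ge0\text{ for all }\chi\in\Xi\}.
\]
The group $G$ preserves the $T$-weight spaces of $V$, so all points of $Gy$
have the same set of $T$-weights. Hence $N_J(T)$ preserves $\Xi$, and the Weyl
group of $\bar J$ preserves $Q_\eta$. By the choice of $\eta$, this Weyl group
contains none of the $s_{\alpha_i}$. Therefore $\bar J$ lies in the
intersection of the maximal parabolic subgroups attached to
$\alpha_1,\dots,\alpha_r$, which has codimension $\mu(K)$ in $\bar K$.
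By~\eqref{d},
\[
\md_GX\ge\dim K/J\ge\dim\bar K/\bar J\ge\mu(K).\qedhere
\]
\end{proof}

\subsection{Applications}

The following statements are quantitative forms of Corollary~1 and of the
infiniteness assertions in Propositions~2 and~3 of~\cite{at}.

\begin{corollary}
Let a connected semisimple group $S$ act equivariantly and faithfully on an
affine embedding $X$ with closed orbit $Y$. Then
\[
\dim S\le\dim Y+4\md_GX.
\]
\end{corollary}

\begin{proof}
The stabilizer in $S$ of a point of $Y$ is the kernel of the action on $Y$. Its
identity component $K$ is normal in $S$, hence semisimple, and
$\dim S-\dim K\le\dim Y$. Apply Theorem~\ref{bound} and~\eqref{four} to~$K$.
\end{proof}

\begin{corollary}\label{appl}
\textup{(1)} If $M$ is an irreducible affine algebraic monoid with zero and
with unit group $G$, then $\md_GM\ge\mu(G)$ for the action by left
multiplication.

\textup{(2)} Let $G$ be simple and $P\ne G$ a parabolic subgroup with unipotent
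radical $P_{\mathrm u}$ and Levi subgroup $L$. Then the canonical embedding
$\CE(G/P_{\mathrm u})=\Spec\kk[G/P_{\mathrm u}]$ has modality at least $\mu(L)$.
\end{corollary}

\begin{proof}
The groups $G$ and $L$, respectively, act faithfully by right translations.
Both varieties have a $G$-fixed point; for the second one see
\cite[Lemma~2]{at}.
\end{proof}

Equality holds in Corollary~\ref{appl}(2) for the two families of
\cite[Examples 3, 4]{at}.

\section{Embeddings of minimal modality}

The aim of this section is to show that Theorem~\ref{bound} is optimal for
each group separately.

\begin{theorem}\label{sharp}
For every connected group $K$ there exist a connected reductive group $G$ and
an affine embedding $G\hookrightarrow X$ with $\md_GX=\mu(K)$, on which $K$
acts equivariantly, faithfully, and with a fixed point. If $K$ is reductive,
then $X$ may be chosen to have a $G$-fixed point.
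\end{theorem}

\subsection{Polytopes}

Let $R$ be a connected reductive group with maximal torus $T$ and Weyl
group~$W$.

\begin{lemma}\label{faces}
There is a $W$-stable rational convex polytope $\Omega\subset\X(T)\otimes\RR$
containing $0$ in its interior such that, for each face $F$, at most $\mu(R)$
reflections of $W$ fail to preserve~$F$.
\end{lemma}

\begin{proof}
We take the product of a polytope in the space of $W$-invariants and of one
polytope for each component of the root system. So we may assume that $R$ is
simple, with the set of simple roots $\Pi$. Let $\alpha_0$ be an extreme node
of the Dynkin diagram, lying on a longest arm if the diagram is branched. Let
$\omega$ be the corresponding fundamental weight and $\Omega$ the convex hull
of $W\omega$.

The faces of $\Omega$ are well known, cf.~\cite{pr}. Up to $W$, a face $F$ is the
set where a dominant coweight $\eta$ attains its maximum, and then $F$ is the
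convex hull of $W_\eta\,\omega$. Let $I$ be the connected component containing
$\alpha_0$ of the set of simple roots vanishing at $\eta$, and let
$\partial I$ be the set of nodes outside $I$ adjacent to~$I$. If
$\langle\alpha_0,\eta\rangle\ne0$, put $I=\emptyset$ and
$\partial I=\{\alpha_0\}$. Then $W_\eta\,\omega=W_I\,\omega$. A simple
reflection $s_\alpha$ with $\alpha\notin\partial I$ either lies in $W_I$, or
commutes with $W_I$ and fixes $\omega$. In both cases it preserves $F$. Thus it
suffices to show that at most $\mu(R)$ positive roots lie outside the
subsystem with base $\Pi\setminus\partial I$.

If $|\partial I|\le1$, this follows from the definition of $\mu$. Otherwise the
diagram is branched, and $I$ contains the branch node but neither of the two
other arms entirely. We compare $\Pi\setminus\partial I$ with the diagram
$\Pi'$ obtained from $\Pi$ by deleting the branch node.

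In type $\ty D_l$, the diagram $\Pi\setminus\partial I=\ty A_{l-2}$ has
$\binom{l-2}2+l-2$ positive roots, and $\Pi'=\ty A_{l-3}+2\ty A_1$ has
$\binom{l-2}2+2$. In type $\ty E_l$, the diagram $\Pi\setminus\partial I$ is
$\ty A_{l-3}+\ty A_1$ or $\ty A_{l-2}$ and has at least $\binom{l-3}2+l-2$
positive roots, and $\Pi'=\ty A_{l-4}+\ty A_2+\ty A_1$ has $\binom{l-3}2+4$.
Since $l\ge4$ and $l\ge6$, respectively, $\Pi\setminus\partial I$ has at least
as many positive roots as $\Pi'$, which corresponds to a maximal parabolic
subgroup.
\end{proof}

\subsection{Reductive monoids}

Put $\widehat R=R\times\kk^\times$ and $\widehat T=T\times\kk^\times$.

\begin{proposition}\label{monoid}
Let $V_0$ be a finite-dimensional $R$-module. There is an irreducible affine
monoid $M$ with zero and with unit group $\widehat R$ such that:
\begin{enumerate}
\item $\md_{\widehat R}M=\mu(R)$ for the action by left multiplication;
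\item the functions $(r,c)\mapsto c$ and $(r,c)\mapsto cf(r)$, where $f$ is a
matrix element of $V_0$, extend to $M$ and vanish at its zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Enlarging $V_0$, we may assume that $R\to\GL(V_0)$ is a closed immersion.
Replace the polytope $\Omega$ of Lemma~\ref{faces} by a multiple which has
vertices in $\X(T)$ and contains the weights of $V_0$. Let $V$ be the direct sum
of the trivial module, of $V_0$, and of the simple modules whose highest
weights are the dominant vertices of $\Omega$. Then $\Omega$ is the weight
polytope of~$V$. Letting $\kk^\times$ act by scalars, we embed $\widehat R$ as a
closed subgroup of $\GL(V)$. Its closure $M\subseteq\End V$ is a monoid with
zero and unit group $\widehat R$ satisfying~(2).

Every $(\widehat R\times\widehat R)$-orbit in a reductive monoid contains an
idempotent from the closure of $\widehat T$ (\cite{pu}, \cite[Ch.\,4]{re}).
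Here the non-zero idempotents in this closure are the $T$-equivariant
projectors $e_F$ onto the sums of the weight spaces with weights in a face
$F\subseteq\Omega$. By~\eqref{d}, the modality is the largest codimension of the
subgroups
\[
J_F=\{a\in\widehat R\mid e_Fa\in\widehat Re_F\}.
\]
Choose $\gamma\in\X_*(\widehat T)$ which is non-negative on
$\Omega\times\{1\}$ and vanishes there exactly on $F\times\{1\}$. Then
$e_F=\lim_{t\to0}\gamma(t)$. For $a\in P_{\widehat R}(\gamma)$ we have
\[
e_Fa=\Bigl(\lim_{t\to0}\gamma(t)a\gamma(t)^{-1}\Bigr)e_F.
\]
So $J_F$ is a parabolic subgroup containing $\widehat T$. If $s_\alpha F=F$,
then a representative of $s_\alpha$ commutes with $e_F$ and lies in $J_F$,
whence both $\pm\alpha$ are roots of $J_F$. Lemma~\ref{faces} now gives
$\dim\widehat R/J_F\le\mu(R)$. The opposite inequality for the modality is
Corollary~\ref{appl}(1).
\end{proof}

\subsection{Arbitrary groups}

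\begin{proof}[Proof of Theorem~\ref{sharp}]
If $K$ is reductive, take $R=K$, $G=\widehat R$, $X=M$, and let $K$ act by right
translations.

In general, embed $K$ as a closed subgroup in some $\GL(E)$. The stabilizer of
a composition series of the $K$-module $E$ has the form
$P_{\GL(E)}(\lambda)=U\rtimes L$. Here $L$ is the centralizer of $\lambda$, and
$U=1+\bigoplus_{j>0}(\End E)_j$ for the grading defined by $\lambda$. Let $R$
be the image of $K$ in $L$, so that $K\subseteq UR$. The group $R$ has a
faithful semisimple module, hence is reductive. The kernel of $K\to R$ is
unipotent, and therefore $\mu(R)=\mu(K)$.

Put $G=\GL(E)\times\kk^\times$ and embed $\widehat R$ in $G$ by
$(r,c)\mapsto(r\lambda(c),c)$. Apply Proposition~\ref{monoid} with
$V_0=\End E$, and form the homogeneous fibration
\[
X=G\times^{\widehat R}M.
\]
It is affine, because $\widehat R$ is reductive, and its open orbit is $G$.
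Intersection with the fiber $M$ matches $G$-stable subvarieties of $X$ with
$\widehat R$-stable subvarieties of $M$ and preserves the codimensions of
orbits in them. Hence $\md_GX=\mu(K)$.

Conjugation by $(r,c)\in\widehat R$ acts on $U$ by
\[
1+\sum_{j>0}u_j\longmapsto1+\sum_{j>0}c^j\,ru_jr^{-1}.
\]
By Proposition~\ref{monoid}(2), this extends to a morphism $M\times U\to U$,
$(m,u)\mapsto{}^mu$, with ${}^0u=1$ and ${}^{hm}u=h({}^mu)h^{-1}$ for
$h\in\widehat R$. The last identity shows that
\[
[g,m]\cdot ur=[\,g\cdot{}^mu,\ mr\,]\qquad(u\in U,\ r\in R)
\]
is a well-defined morphism $X\times UR\to X$. On the open orbit it is right
multiplication in $G$. By density it is a faithful right action commuting
with $G$, and it fixes the point $[1,0]$. The required action of $K$ is
$a*x=x\cdot a^{-1}$.
\end{proof}

\section{Embeddings with finitely many orbits}

For solvable $K$ the variety just constructed has finitely many orbits, but in
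general it has no $G$-fixed point and its automorphism group is larger
than~$K$. A different construction removes both defects.

In this section $G$ is a non-trivial connected semisimple group with opposite
Borel subgroups $B=TU$ and $B^-=TU^-$ and Weyl group $W$. It acts on itself by
left multiplication. An affine embedding $G\hookrightarrow X$ is given by a
subalgebra $\kk[X]\subseteq\kk[G]$, and $\Aut_G(X)$ is the stabilizer of this
subalgebra in $G$ under the right translations $(a*f)(g)=f(ga)$.

\subsection{The coordinate algebra}

For $\chi,\sigma,\nu\in\X(T)$ put
\begin{align*}
\kk[G]_\chi&=\{f\in\kk[G]\mid f(gt)=\chi(t)f(g)\text{ for }t\in T\},\\
A^+_\sigma&=\{f\in\kk[G]\mid f(gb)=\sigma(b)f(g)\text{ for }b\in B\},\\
A^-_\nu&=\{f\in\kk[G]\mid f(gb)=\nu(b)^{-1}f(g)\text{ for }b\in B^-\}.
\end{align*}
The spaces $A^\pm_\nu$ are finite-dimensional, they are non-zero exactly for
dominant $\nu$, and $A^\pm_0=\kk$. Their sums $A^+=\kk[G]^U$ and
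$A^-=\kk[G]^{U^-}$ are finitely generated normal algebras \cite{gr}.

For dominant $\nu$, let $\Delta_\nu\in A^+_\nu$ be the function with
$\Delta_\nu(vtu)=\nu(t)$ for $v\in U^-$, $t\in T$, $u\in U$. It is a matrix
element of the simple module of highest weight~$\nu$. If $2\rho$ denotes the sum
of the positive roots, then the big cell $B^-B$ is the set where
$\Delta_{2\rho}\ne0$.

Let $F(\sigma,\nu)\subseteq\kk[G]_{\sigma-\nu}$ be the linear span of
$A^+_\sigma\cdot A^-_\nu$.

\begin{lemma}\label{products}
\textup{(1)} The multiplication $A^+_\sigma\otimes A^-_\nu\to F(\sigma,\nu)$ is
bijective.

\textup{(2)} If $\nu'$ is dominant, then
$F(\sigma,\nu)\subseteq F(\sigma+\nu',\nu+\nu')$.

\textup{(3)} Every $f\in\kk[G]_\chi$ belongs to $F(\chi+2j\rho,2j\rho)$ for all
sufficiently large~$j$.
\end{lemma}

\begin{proof}
The space $A^+_\sigma\otimes A^-_\nu$ consists of those
$\varphi\in\kk[G\times G]$ for which
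\[
\varphi(gb,hb')=\sigma(b)\nu(b')^{-1}\varphi(g,h)\qquad(b\in B,\ b'\in B^-),
\]
and multiplication is restriction to the diagonal. The map
$(g,b,v)\mapsto(gb,gv)$ is an isomorphism of $G\times B\times U^-$ onto the
dense open set $O=\{(g,h)\mid\Delta_{2\rho}(h^{-1}g)\ne0\}$. Hence $\varphi$ is
determined by its restriction to the diagonal, which proves~(1).

The function $\Delta_{\nu'}(h^{-1}g)$ lies in $A^+_{\nu'}\otimes A^-_{\nu'}$ and
equals $1$ on the diagonal. This proves~(2).

For (3), define $\varphi\in\kk[O]$ by $\varphi(gb,gv)=\chi(b)f(g)$. It obeys the
above transformation rule with $(\sigma,\nu)=(\chi,0)$. For large $j$, its
product with $\Delta_{2\rho}(h^{-1}g)^j$ is regular on $G\times G$, and this
product restricts to $f$ on the diagonal.
\end{proof}

Let $\deg\chi$ be the pairing of $\chi$ with the sum of the positive coroots. It
is a positive integer if $\chi$ is a positive root or a non-zero dominant
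weight. For $\theta=2q\rho$, with $q$ a positive integer, put
\begin{equation}\label{algebra}
\A=\bigoplus_{\chi\in\X(T)}
F\bigl(\chi+(\deg\chi)\theta,\ (\deg\chi)\theta\bigr)\subseteq\kk[G].
\end{equation}
The summand indexed by $\chi$ lies in $\kk[G]_\chi$. Clearly $\A$ is a subalgebra
stable under left translations by $G$ and right translations by~$T$. We grade
it by $\deg\chi$. The summands of negative degree vanish, and the component of
degree zero is~$\kk$.

\begin{lemma}\label{shift}
Let $\Phi\subset\kk[G]$ be a finite-dimensional subspace. Then
$\Delta_{2\rho}^j\Phi\subset\A$ for all sufficiently large~$j$.
\end{lemma}

\begin{proof}
It suffices to consider one function $f\in\kk[G]_\chi$. Put
$n=\deg(\chi+2j\rho)$. For large $j$ we have $f\in F(\chi+n\theta,n\theta)$ by
Lemma~\ref{products}(3). Hence
$\Delta_{2\rho}^jf\in F(\chi+2j\rho+n\theta,n\theta)\subset\A$.
\end{proof}

\subsection{Borel subgroups}

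\begin{theorem}\label{borel}
The variety $X=\Spec\A$ is a normal affine embedding of $G$ with a $G$-fixed
point and finitely many $G$-orbits. If $q$ is sufficiently large, then
$\Aut_G(X)=B$.
\end{theorem}

\begin{proof}
Put $Z^\pm=\Spec A^\pm$. The grading of $A^+\otimes A^-$ by the pairs
$(\sigma,\nu)$ defines an action of $T\times T$ on $Z^+\times Z^-$ commuting
with~$G$. The lattice
\[
\Lambda=\bigl\{\bigl(\chi+(\deg\chi)\theta,\ (\deg\chi)\theta\bigr)\bigm|
\chi\in\X(T)\bigr\}
\]
is a complement to the diagonal in $\X(T)\oplus\X(T)$. So it is the annihilator
of a subtorus $D\subset T\times T$. By Lemma~\ref{products}(1),
$\A\cong(A^+\otimes A^-)^D$. Hence $\A$ is finitely generated and normal, and we
have a surjective $G$-equivariant quotient map
\[
\pi:Z^+\times Z^-\longrightarrow X.
\]
By Lemma~\ref{shift}, the quotient field of $\A$ is $\kk(G)$. Thus the equivariant
map $G\to X$ is birational, and by homogeneity it is an open immersion. The
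elements of positive degree span a $G$-stable maximal ideal of $\A$, which
defines a fixed point $o\in X$.

Next we count the orbits. Let $C^\pm\subseteq Z^\pm$ be the closure of the image
of $T\subset G$. The set $C^+$ is $B$-stable and $G/B$ is complete, so $GC^+$ is
closed. Being dense, it equals $Z^+$. Likewise $C^-$ is $B^-$-stable and
$GC^-=Z^-$. The decomposition $G=\bigcup_{w\in W}BwB^-$ yields
\[
Z^+\times Z^-=\bigcup_{w\in W}G\cdot(C^+\times wC^-).
\]
Each set $C^+\times wC^-$ is the closure of an orbit of the grading torus
$T\times T$, so it consists of finitely many orbits of this torus. The subgroup
$T\subset G$ acts on this set through a homomorphism $i_w:T\to T\times T$,
whose transpose is $(\sigma,\nu)\mapsto\sigma-w\nu$.

This transpose is injective on $\Lambda$. Indeed, the element of $\Lambda$
indexed by $\chi$ is sent to $\chi+(\deg\chi)(\theta-w\theta)$, of degree
\[
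(\deg\chi)\bigl(1+\deg(\theta-w\theta)\bigr).
\]
Since $\deg(\theta-w\theta)\ge0$, the image can vanish only if $\deg\chi=0$, and
then it equals~$\chi$. It follows that $i_w(T)D=T\times T$. As $\pi$ is
$D$-invariant, $\pi(C^+\times wC^-)$ is a finite union of $T$-orbits. Hence $X$
has finitely many $G$-orbits.

It remains to find the automorphisms. Embed $G$ as a closed subgroup in some
$\SL(E)$; then $G$ is closed in $\End E$. Every $u\in U$ has the form
$1+\sum_\beta u_\beta$, where $u_\beta$ lies in the $T$-weight space
$(\End E)_\beta$ and $\deg\beta\ge1$. The entries of the matrix functions
$g\mapsto g\xi g^{-1}$, $\xi\in(\End E)_\beta$, span a finite-dimensional
subspace of $\kk[G]_\beta$. By Lemma~\ref{products}, for large $q$ and for each of
the finitely many weights $\beta$ with $\deg\beta\ge1$, this subspace lies in
\[
F(\beta+\theta,\theta)\subseteq
F\bigl(\beta+(\deg\beta)\theta,\ (\deg\beta)\theta\bigr)\subset\A.
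\]
So for every $u\in U$ the map $g\mapsto gug^{-1}$ extends to a morphism
$c_u:X\to\End E$, whose image lies in $G$. The morphism $x\mapsto c_u(x)x$ from
$X$ to $X$ extends the right translation $g\mapsto gu$. Therefore $\A$ is stable
under right translations by $U$, and hence by~$B$.

Thus $\Aut_G(X)$ is a parabolic subgroup of $G$ containing $B$. It is solvable by
Theorem~\ref{bound}, so it equals~$B$.
\end{proof}

\subsection{Solvable groups}

\begin{theorem}\label{solvable}
For every connected solvable group $K$ there exist a connected semisimple
group $G$ and an affine embedding $G\hookrightarrow X'$, with a $G$-fixed point
and finitely many $G$-orbits, such that $\Aut_G(X')\cong K$.
\end{theorem}

By the Lie--Kolchin theorem, $K$ is a closed subgroup of the upper triangular
Borel subgroup $B_1=T_1U_1$ of $G_1=\PGL(n)$ for some $n\ge2$. Put $G=G_1^3$,
$B=B_1^3$, $T=T_1^3$, and embed $K$ in $B$ diagonally. The group $B$ acts from
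the right on $T\backslash B\cong U$, which is an affine space.

\begin{lemma}\label{line}
There is a non-zero function $h\in\kk[T\backslash B]$ such that the stabilizer
of the line $\kk h$ in $B$ equals~$K$.
\end{lemma}

\begin{proof}
Choose finitely many non-constant generators $p_j/q_j$ of the field
$\kk(T\backslash B)^K$, with $p_j,q_j$ coprime polynomials. Then $p_j$, $q_j$ and
$p_j+q_j$ are $K$-semi-invariants. Since $K$ is connected, so are their
irreducible factors. Let $h_1,\dots,h_s$ be all these factors, up to
proportionality, and put $h=h_1h_2^2\cdots h_s^s$. Then $K$ preserves $\kk h$.

Suppose that $b=(b_1,b_2,b_3)\in B$ preserves $\kk h$. The exponents are
distinct, so $b$ preserves each line $\kk h_i$. Hence $p_j$, $q_j$, $p_j+q_j$ are
eigenvectors of $b$. They have the same eigenvalue, because $p_j$ and $q_j$ are
linearly independent. So $b$ fixes all rational $K$-invariants. By Rosenlicht's
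theorem, these invariants separate general $K$-orbits. Therefore there is a
dense open set $O\subseteq(T_1\backslash B_1)^3$ such that for each
$\xi=(\xi_1,\xi_2,\xi_3)\in O$ we have
\[
\xi_ib_i=\xi_i\,a(\xi),\quad i=1,2,3,\qquad\text{for some }a(\xi)\in K.
\]

The common stabilizer in $B_1$ of the cosets $T_1$ and $T_1u$, where $u\in U_1$,
is the centralizer of $u$ in $T_1$. It is trivial if all superdiagonal entries
of $u$ are non-zero. Shrinking $O$, we may thus assume that any two coordinates
of a point of $O$ have trivial common stabilizer. Then $a(\xi)$ is unique, and
it is the same for two points of $O$ which differ in only one coordinate. For a
general pair $(\xi,\xi')\in O\times O$, the points $(\xi_1',\xi_2,\xi_3)$ and
$(\xi_1',\xi_2',\xi_3)$ belong to $O$, whence $a(\xi)=a(\xi')$. So $a(\xi)=a$ is
constant on a dense open set. Each $b_ia^{-1}$ then acts trivially on
$T_1\backslash B_1$, and we get $b=(a,a,a)\in K$.
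\end{proof}

\begin{proof}[Proof of the theorem]
Let $X=\Spec\A$ be as in Theorem~\ref{borel}, with $\Aut_G(X)=B$. Denote by
$\A_{\ge m}$ the sum of the homogeneous components of degree at least $m$. This
ideal is stable under left translations. It is also stable under right
translations by $B$, since $U$ changes $T$-weights by sums of positive roots.

Identify $\kk[T\backslash B]$ with the algebra of left $B^-$-invariant functions
on the big cell $B^-B$. This is compatible with right translations by $B$. Take
$h$ from Lemma~\ref{line}, and let $\Phi$ be the finite-dimensional span of
$B*h$. Choose an integer $c$ such that $|\deg\chi|\le c$ for all right
$T$-weights $\chi$ of~$\Phi$. Multiplication by a power of $\Delta_{2\rho}$ takes
$\Phi$ into $\kk[G]$. By Lemma~\ref{shift}, there is $j$ such that
\[
\Psi=\Delta_{2\rho}^j\Phi\subset\A\qquad\text{and}\qquad\deg(2j\rho)>3c.
\]
The space $\Psi$ is stable under right translations by $B$, because
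$\Delta_{2\rho}$ is a right $B$-semi-invariant. With $N=\deg(2j\rho)-c$, all
homogeneous components of elements of $\Psi$ have degrees in $[N,2N)$.

Put $f=\Delta_{2\rho}^jh$, let $\langle Gf\rangle$ be the span of its left
translates, and set
\[
\A'=\kk\oplus\langle Gf\rangle\oplus\A_{\ge2N}.
\]
Since $\langle Gf\rangle\subseteq\A_{\ge N}$, this is a $G$-stable subalgebra
of~$\A$. It has finite codimension, so $\A$ is a finite $\A'$-module and $\A'$ is
finitely generated. Put $X'=\Spec\A'$. The algebra $\A'$ contains the ideal
$\A_{\ge2N}$, whose zero set in $X$ is $\{o\}$. Hence the finite map $X\to X'$ is
bijective and is an isomorphism outside $o$. Thus $X'$ is an affine embedding of
$G$ with a fixed point and finitely many orbits, and $X$ is its normalization.
In particular, $\Aut_G(X')\subseteq\Aut_G(X)=B$.

The group $K$ preserves $\kk f$ and hence $\A'$. Conversely, let $b\in B$
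preserve $\A'$. Then $b*f\in\A'\cap\Psi$, and comparing degrees we get
$b*f\in\langle Gf\rangle$. Under left translations, all non-zero elements of
$\Psi$ are $B^-$-eigenvectors of the same weight. In a $G$-module generated by
an eigenvector of a Borel subgroup, the weight of that vector has multiplicity
one. Therefore $b*f\in\kk f$. So $b$ preserves $\kk h$, and $b\in K$ by
Lemma~\ref{line}.
\end{proof}

Combining Theorems~\ref{bound} and~\ref{solvable}, we obtain

\begin{corollary}
A connected linear algebraic group is isomorphic to $\Aut_G(X)^0$, for some
connected reductive group $G$ and some affine embedding $X$ with a $G$-fixed
point and finitely many $G$-orbits, if and only if it is solvable.
\end{corollary}

\begin{remark}
Two questions remain open. The variety $X'$ above is not normal. For normal
embeddings, Theorem~\ref{borel} realizes every connected solvable group as a
subgroup of $\Aut_G(X)$, and we do not know which groups occur as the whole
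group. Also, if $K$ is reductive or solvable, then the value $\mu(K)$ is
attained on an embedding with a $G$-fixed point. For other groups
Theorem~\ref{sharp} provides only a $K$-fixed point, which is the hypothesis
of Theorem~\ref{bound}, and we do not know whether requiring a $G$-fixed point
can raise the minimum.
\end{remark}

\end{document}
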